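\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{dfn}{Definition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Orbifold points via a normal form]{Orbifold points on genus four Prym-Teichm\"uller curves via a normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Torres-Teigell and Zachhuber counted the orbifold points of each order on McMullen's Prym-Teichm\"uller curves $W_D(6)$. We give a short proof of their theorem for all discriminants, square or not.

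The proof rests on one weighted homogeneous equation that describes every genus $4$ Prym form with a single zero. The orders of the orbifold points are read off from the weights. With one exception, these points correspond to pairs of lattices in $\bC$, and a single quadratic equation decides on which curve $W_D(6)$ they lie.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A non-zero holomorphic differential $\omega$ turns a compact Riemann surface $X$ of genus $g$ into a \emph{flat surface}, and $\SL_2(\bR)$ acts on flat surfaces through their charts. An orbit whose image in $\cM_g$ is an algebraic curve defines a \emph{Teichm\"uller curve}. This is a hyperbolic orbifold, so its genus is known once its Euler characteristic, cusps and orbifold points are.

McMullen \cite{McM03,McM06} found infinite families $W_D(2)$, $W_D(4)$ and $W_D(6)$ of such curves in genus $2$, $3$ and $4$, indexed by discriminants $D$. The topology of $W_D(2)$ was worked out by McMullen \cite{McM05}, Bainbridge \cite{Bai07} and Mukamel \cite{Muk14}. For the other two families, the Euler characteristics are due to M\"oller \cite{Mol14}, the cusps and components to Lanneau and Nguyen \cite{LN14,LN20}, and the orbifold points to Torres-Teigell and Zachhuber \cite{TTZ18,TTZ19}. This paper gives a new proof of the last of these results.

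\begin{theorem}[{\cite[Theorem 1.1]{TTZ19}}]\label{thm:main}
If $D>12$ is a discriminant, every orbifold point of $W_D(6)$ has order $2$ or $3$. The numbers of such points are, respectively,
\[
e_2(D)=\begin{cases}
0,&\text{if $D$ is odd,}\\
h(-D)+h(-D/4),&\text{if $D\equiv12\bmod 16$,}\\
h(-D),&\text{if $D\equiv0,4,8\bmod 16$,}
\end{cases}
\]
with $h(-C)$ the class number of the quadratic order $\cO_{-C}$, and
\[
e_3(D)=\tfrac1{12}\,\#\{(a,i,j)\in\bZ^3: a^2+3j^2+(2i-j)^2=D,\ \gcd(a,i,j)=1\}.
\]
Each of $W_5(6)$, $W_8(6)$ and $W_{12}(6)$ has exactly two orbifold points. Their orders are $3$ and $5$ for $D=5$, $2$ and $3$ for $D=8$, and $2$ and $6$ for $D=12$.
\end{theorem}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:normal} and Theorems~\ref{thm:e2}, \ref{thm:e3} and~\ref{thm:e5}.

The idea is to use the single zero of $\omega$ before looking at any extra automorphism. The Weierstra\ss{} semigroup at the zero is generated by $3$ and $5$. Together with the Prym involution, this forces $X$ to have an equation
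\begin{equation}\label{eq:normal}
X_t\colon\quad y^3+t_2x^2y+t_3x^3+t_5y=x^5+t_6x,
\end{equation}
which is unique up to the scaling $t_k\mapsto\lambda^{2k}t_k$. As for elliptic curves in Weierstra\ss{} form, extra automorphisms appear exactly when suitable coefficients vanish. If $t_5=0$, the substitution $y=ux$ separates the variables, and the Prym variety splits as $\bC/\Lambda_+\times\bC/\Lambda_-$ with $\omega=\dd z_++\dd z_-$. Table~\ref{tab:loci} shows the outcome. Throughout, $\zeta=e^{2\pi\ii/6}$.

\begin{table}[ht]
\caption{The Prym forms $(X_t,\omega_t)$ with extra automorphisms.}\label{tab:loci}
\begin{tabular}{ccl}
\toprule
order & non-zero coefficients & pair of lattices\\
\midrule
$2$ & $t_2,\ t_6$ & $\Lambda,\ \ii\Lambda$, with $\Lambda$ neither square nor hexagonal\\
$3$ & $t_3,\ t_6$ & $\bZ[\zeta],\ \mu\bZ[\zeta]$, with $\mu^{12}\neq1$\\
$5$ & $t_5$ & --\\
$6$ & $t_6$ & $\bZ[\zeta],\ \ii\bZ[\zeta]$\\
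\bottomrule
\end{tabular}
\end{table}

The proof in \cite{TTZ19}, the only earlier one we know of, runs in the opposite direction. It classifies the possible cyclic actions, enlarges them using results on inclusions of Fuchsian groups, and searches each resulting family for differentials with a single zero. This involves a $2$-dimensional dihedral locus, four types of cyclic covers of the line and two fibre product constructions. None of these steps is needed here. The Turtle and Hurricane families of \cite{TTZ19} appear as the coordinate loci $t_3=t_5=0$ and $t_2=t_5=0$, and one computation treats both.

We keep two ideas of \cite{TTZ19}, and prove what we need of them: splitting the Prym variety by comparing polarisations, and writing real multiplication as a Hermitian matrix. The link between orbifold points and complex multiplication goes back to \cite{Muk14}. Equations attached to a Weierstra\ss{} semigroup are classical and were studied systematically by Pinkham \cite{Pin74}. For the semigroup $\langle3,5\rangle$ see \cite[Lemma 4.2]{CLP12}, and for the relation to strata of differentials see \cite{Gia24,CY25}. Equation~\eqref{eq:normal} is the odd part of that normal form, and we derive it from scratch.

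\section{The orbifold locus in normal form}

In this section we locate all Prym forms with extra automorphisms and compute the Prym varieties needed for the count. Let $U$ be the set of $t=(t_2,t_3,t_5,t_6)\in\bC^4$ for which the affine curve \eqref{eq:normal} is smooth; note that $0\notin U$. For $t\in U$, let $X_t$ denote its smooth completion and put
\[
\omega_t=\frac{\dd x}{3y^2+t_2x^2+t_5},\qquad \rho(x,y)=(-x,-y).
\]
We write $[\omega]$ for the line spanned by $\omega$.

\begin{prop}\label{prop:normal}
Up to isomorphism and scale, the Prym forms are the pairs $(X_t,\omega_t)$ with $t\in U$. The isomorphisms $(X_t,[\omega_t])\to(X_{t'},[\omega_{t'}])$ are the maps
\[
\alpha_\lambda(x,y)=(\lambda^3x,\lambda^5y),\quad\text{where $\lambda\in\bC^*$ and $t_k'=\lambda^{2k}t_k$ for all $k$.}
\]
The order of $(X_t,\omega_t)$ is $\gcd\{k:t_k\neq0\}$. In particular, an orbifold point of $W_D(6)$ has order $2$, $3$, $5$ or $6$.
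\end{prop}

We explain the terminology first and then give the proof.

\subsection*{Prym Forms and Orbifold Points}
By a \emph{Prym form} we mean a genus $4$ flat surface $(X,\omega)$ such that $\omega$ has a single zero $Z$, and $\rho^*\omega=-\omega$ for some involution $\rho$ with $X/\rho$ of genus $2$. By Riemann--Hurwitz, $\rho$ has two fixed points, one of which is $Z$. The involution is unique, because the stabiliser of $Z$ in $\Aut X$ is cyclic.

The $\rho$-anti-invariant differentials and cycles define the \emph{Prym variety}
\[
\cP=(\Omega X^-)^*/H_1(X,\bZ)^-,
\]
an abelian surface polarised by the intersection form. As for every double cover with two branch points, the intersection form on $H_1(X,\bZ)^-$ is twice a unimodular form \cite[\S12.3]{BL04}.

Let $\cO_D$ be the quadratic order of discriminant $D$, where $D$ may be a square. \emph{Real multiplication} by $\cO_D$, for $D>0$, is an embedding $\cO_D\hookrightarrow\End\cP$ by self-adjoint endomorphisms. It is \emph{proper} if it extends to no larger quadratic order. The points of $W_D=W_D(6)$ are the isomorphism classes $(X,[\omega])$ of Prym forms such that $\omega$ is an eigenform for proper real multiplication by $\cO_D$.

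The automorphisms of $(X,[\omega])$ act on $\omega$ through a group of roots of unity that contains $-1$. If this group has $2d$ elements, we call $d$ the \emph{order} of $(X,\omega)$. For a point of $W_D$, this is the order of its isotropy group, so the \emph{orbifold points} are those with $d>1$.

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
\emph{Step 1: $(X_t,\omega_t)$ is a Prym form.}
Give $x$ and $y$ the weights $3$ and $5$. All terms of \eqref{eq:normal} other than $y^3$ and $x^5$ have weight less than $15$, so $y^3$ and $x^5$ have the same order at every pole of $x$. Since $x$ has degree $3$, it has just one pole $Z$, at which $x$ and $y$ have pole orders $3$ and $5$. In particular, $X_t$ is connected. By smoothness, $\omega_t$ has no zeros or poles on the affine part, and at $Z$ it vanishes to order $10-4=6$. So $X_t$ has genus $4$. The involution $\rho$ negates $\omega_t$ and fixes only $(0,0)$ and $Z$, so its quotient has genus $2$.

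\medskip
\emph{Step 2: the zero $Z$ of any Prym form $(X,\omega)$ has semigroup $\langle3,5\rangle$.}
Let $P,Q\in X/\rho$ be the images of $Z$ and of the other fixed point. Then $\omega^2$ descends to a quadratic differential with divisor $5P-Q$. If $P$ were a Weierstra\ss{} point, this divisor would be linearly equivalent to $4P$, giving $P\sim Q$, which is impossible. Hence $X/\rho$ carries holomorphic differentials vanishing to orders $0$ and $1$ at $P$. Their pullbacks vanish to orders $1$ and $3$ at $Z$, and $\omega$ vanishes to order $6$. By Riemann--Roch, $2$, $4$ and $7$ are gaps at $Z$, and the fourth gap is $1$. The complement of $\{1,2,4,7\}$ is $\langle3,5\rangle$.

\medskip
\emph{Step 3: the equation.}
Let $R$ be the ring of meromorphic functions on $X$ with no pole outside $Z$, and choose $x,y\in R$ with pole orders $3$ and $5$. These orders are odd and $\rho$ acts by $-1$ on the tangent line at $Z$, so we may replace $x$ and $y$ by their anti-invariant parts. The monomials $x^my^n$ with $n\le2$ realise each element of $\langle3,5\rangle$ exactly once as a pole order, so they form a basis of $R$. Being anti-invariant with pole order $15$, the function $y^3$ is a linear combination of
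\[
x^5,\quad xy^2,\quad x^2y,\quad x^3,\quad y,\quad x,
\]
in which $x^5$ occurs. Adding a multiple of $x$ to $y$ removes $xy^2$, and rescaling $x$ then gives \eqref{eq:normal}. This relation reduces every polynomial to our basis, so $R$ is the coordinate ring of the affine curve \eqref{eq:normal}. Thus $t\in U$ and $X\cong X_t$. The forms $\omega$ and $\omega_t$ have the same divisor, so they are proportional.

\medskip
\emph{Step 4: isomorphisms.}
An isomorphism $(X_t,[\omega_t])\to(X_{t'},[\omega_{t'}])$ respects $Z$, and hence $\rho$. By pole orders and parity, it has the form $(x,y)\mapsto(rx,sy+ex)$. Comparing the coefficients of $xy^2$ and $x^5$ in the two equations gives $e=0$ and $r^5=s^3$. So the map is $\alpha_\lambda$ with $\lambda=r^2/s$, and the other coefficients give $t'_k=\lambda^{2k}t_k$. Conversely, every such $\alpha_\lambda$ is an isomorphism, and $\alpha_\lambda^*\omega_{t'}=\lambda^{-7}\omega_t$.

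In particular, the automorphisms of $(X_t,[\omega_t])$ are the $\alpha_\lambda$ with $\lambda^{2d}=1$, where $d=\gcd\{k:t_k\ne0\}$. As $2d$ is prime to $7$, they act faithfully on $\omega_t$, and the order is $d$.
\end{proof}

\subsection*{Pairs of Lattices}
Forms of order $2$, $3$ or $6$ have $t_5=0$. We now describe this whole locus.

By the uniformisation theorem for elliptic curves \cite[\S\S10--11]{Cox13}, taking the periods of $\dd u/v$ is a bijection from smooth cubics $v^2=u^3+Au+B$ to lattices $\Lambda\subset\bC$. Its inverse satisfies
\begin{equation}\label{eq:homog}
A(\mu\Lambda)=\mu^{-4}A(\Lambda),\qquad B(\mu\Lambda)=\mu^{-6}B(\Lambda).
\end{equation}
Thus $B(\Lambda)=0$ if and only if $\ii\Lambda=\Lambda$, that is, $\Lambda$ is \emph{square} (a multiple of $\bZ[\ii]$). Likewise, $A(\Lambda)=0$ if and only if $\Lambda$ is \emph{hexagonal} (a multiple of $\bZ[\zeta]$).

\begin{dfn}
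An unordered pair of lattices $\{\Lambda_+,\Lambda_-\}$ is \emph{admissible} if $\Lambda_+\neq\Lambda_-$ and $A(\Lambda_+)=A(\Lambda_-)$. We attach to it the parameter $t=(t_2,t_3,0,c^2)$ given by
\[
A(\Lambda_\pm)=t_2,\qquad B(\Lambda_\pm)=t_3\pm2c.
\]
\end{dfn}

\begin{prop}\label{prop:pairs}
This assignment is a bijection from admissible pairs, up to a common scalar, to the classes $(X_t,[\omega_t])$ with $t_5=0$. Moreover,
\[
\cP\cong\bC/\Lambda_+\times\bC/\Lambda_-
\]
with twice the product polarisation, and $[\omega_t]$ corresponds to $[\dd z_++\dd z_-]$.
\end{prop}

\begin{proof}
Let $t=(t_2,t_3,0,c^2)$. The only point of \eqref{eq:normal} with $x=0$ is the origin, which is smooth if and only if $c\neq0$. Assume this. For $x\ne0$, setting $y=ux$ turns the equation into
\begin{equation}\label{eq:sep}
u^3+t_2u+t_3=x^2+c^2/x^2.
\end{equation}
This curve is singular exactly when the two sides share a critical value. The critical values of the right-hand side are $\pm2c$. Hence $t\in U$ if and only if $c\ne0$ and both cubics
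\[
E_\pm\colon\quad v^2=u^3+t_2u+t_3\pm2c
\]
are smooth, that is, if and only if $t$ comes from an admissible pair. Changing the sign of $c$ swaps the two lattices. By \eqref{eq:homog}, the scaling $t_k\mapsto\lambda^{2k}t_k$ divides both by $\lambda$. Proposition~\ref{prop:normal} now gives the bijection.

By \eqref{eq:sep}, there are double covers
\[
p_\pm\colon X_t\to E_\pm,\qquad (x,u)\mapsto(u,\;c/x\pm x).
\]
Put $\eta_\pm=p_\pm^*(\dd u/v)$, and let $L_\pm\subset H_1(X_t,\bZ)$ consist of the full preimages of cycles on $E_\pm$. The involution $\rho\colon(x,u)\mapsto(-x,u)$ covers $v\mapsto-v$ on both cubics, so $\eta_\pm$ and $L_\pm$ are anti-invariant. The involution $(x,u)\mapsto(c/x,u)$ covers $v\mapsto\pm v$ on $E_\pm$, so it acts by $\pm1$ on $\eta_\pm$ and on $L_\pm$. Therefore $L_+$ is orthogonal to $L_-$, and $\eta_\pm$ vanishes on $L_\mp$.

Taking preimages doubles intersection numbers. So the intersection form has determinant $2^4$ on $L_+\oplus L_-$, as it does on $H_1(X_t,\bZ)^-$, and the two lattices coincide. Taking preimages also doubles periods. In the coordinates $z_\pm=\eta_\pm/2$ on $(\Omega X_t^-)^*$, the lattice $H_1(X_t,\bZ)^-$ is therefore $\Lambda_+\oplus\Lambda_-$. Finally, differentiating \eqref{eq:sep} gives
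\[
\eta_++\eta_-=\frac{2c\,\dd u}{x\,(c^2/x^2-x^2)}=\frac{-4c\,\dd x}{x^2(3u^2+t_2)}=-4c\,\omega_t.\qedhere
\]
\end{proof}

\subsection*{Real Multiplication}
For a Prym form $(X,\omega)$, let $S$ be the set of self-adjoint endomorphisms of $\cP$ having $\omega$ as an eigenform. These act on $\Omega X^-$ as Hermitian operators, so they also preserve the line $\omega^\perp$. The two eigenvalues identify $S$ with a discrete subring of $\bR\times\bR$. Hence either $S=\bZ$, or $S=\bZ\oplus\bZ T$ is a quadratic order of discriminant $(\operatorname{tr}T)^2-4\det T$, with trace and determinant taken on $\Omega X^-$. An endomorphism lies in $S$ as soon as a non-zero integer multiple of it does. The definition of properness thus gives
\begin{equation}\label{eq:S}
(X,[\omega])\in W_D\iff S\cong\cO_D.
\end{equation}

For a lattice $\Lambda$, put $\End\Lambda=\{b\in\bC:b\Lambda\subset\Lambda\}$. This is $\bZ$ or an imaginary quadratic order.

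\begin{lemma}\label{lem:RM}
An admissible pair $\{\Lambda,\mu\Lambda\}$ defines a point of $W_D$ if and only if there is a primitive vector $(a,b)\in\bZ\oplus\End\Lambda$ with $a^2+4|b|^2=D$ and
\begin{equation}\label{eq:quad}
\bar b\mu^2+a\mu-b=0.
\end{equation}
This vector is then unique up to sign.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:pairs}, we may take $\cP=(\bC/\Lambda)^2$ and $\omega=\dd z_1+\mu\,\dd z_2$. The self-adjoint endomorphisms are the Hermitian matrices over $\End\Lambda$. Modulo $\bZ$, each has a unique representative
\[
T=\begin{pmatrix}a&b\\ \bar b&0\end{pmatrix},\qquad (a,b)\in\bZ\oplus\End\Lambda.
\]
It lies in $S$ when $(1,\mu)T=(a+\bar b\mu,\,b)$ is a multiple of $(1,\mu)$, which is condition \eqref{eq:quad}. So $S/\bZ$, which has rank at most one, is the group of solutions of \eqref{eq:quad}. If it is non-trivial, its two generators are the primitive solutions. Since $(\operatorname{tr}T)^2-4\det T=a^2+4|b|^2$, the claim follows from \eqref{eq:S}.
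\end{proof}

\section{Points of Order \texorpdfstring{$2$}{2} and \texorpdfstring{$6$}{6}}

We first count the points of even order. Here $\mu$ is fixed and $\Lambda$ varies.

\begin{theorem}\label{thm:e2}
For a discriminant $D>4$ other than $12$, the curve $W_D$ has $e_2(D)$ points of order $2$ and none of order $6$. In particular, $W_8$ has one point of order $2$. The curve $W_{12}$ has one point of each of these two orders.
\end{theorem}

\begin{proof}
The order is even if and only if $t_3=t_5=0$. For an admissible pair, $t_3=0$ means $B(\Lambda_-)=-B(\Lambda_+)$, which by \eqref{eq:homog} means $\Lambda_-=\ii\Lambda_+$. The pair $\{\Lambda,\ii\Lambda\}$ is admissible unless $\Lambda$ is square. So the forms of even order correspond bijectively to the non-square lattices $\Lambda$ up to scale. The order is $6$ exactly when also $t_2=0$, that is, when $\Lambda$ is hexagonal.

For $\mu=\ii$, equation \eqref{eq:quad} reads $a\ii=b+\bar b$. It says that $a=0$ and $b\in\ii\bR$. A non-zero solution therefore exists precisely when $\End\Lambda$ is an imaginary quadratic order $\cO_{-C}$. The primitive solutions and the resulting discriminants $D=4|b|^2$ are
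\[
\begin{array}{lll}
b=\pm\frac12\sqrt{-C}, & D=C, & \text{if } C\equiv0\bmod4,\\[3pt]
b=\pm\sqrt{-C}, & D=4C, & \text{if } C\equiv3\bmod4.
\end{array}
\]
The first line contributes to every even $D$, and the second to every $D\equiv12\bmod16$. Up to scale, there are $h(-C)$ lattices with $\End\Lambda=\cO_{-C}$ \cite[\S10]{Cox13}. The square lattice has $C=4$ and affects only $D=4$. The hexagonal lattice has $C=3$, so it gives a point of order $6$ on $W_{12}$. Since $h(-8)=h(-12)=1$, all claims follow.
\end{proof}

\section{Points of Order \texorpdfstring{$3$}{3}}

For order $3$ the roles are exchanged: $\Lambda$ is fixed and $\mu$ varies.

\begin{theorem}\label{thm:e3}
For a discriminant $D>4$ other than $12$, the curve $W_D$ has $e_3(D)$ points of order $3$. In particular, $W_5$ and $W_8$ have one each. The curve $W_{12}$ has none.
\end{theorem}

\begin{proof}
The order is divisible by $3$ if and only if $t_2=t_5=0$. Both lattices are then hexagonal, so up to scale the pair is $\{\bZ[\zeta],\mu\bZ[\zeta]\}$ with $\mu\in\bC^*$. It is admissible when $\mu^6\ne1$, and by \eqref{eq:homog} it has $t_3=0$ when $\mu^6=-1$. So it gives a form of order $3$ exactly when $\mu^{12}\neq1$. Two values $\mu$ and $\nu$ give proportional pairs if and only if $\nu^6=\mu^{\pm6}$. Each form of order $3$ thus arises from exactly $12$ values of $\mu$.

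Let $V_D$ be the set of primitive $(a,b)\in\bZ\oplus\bZ[\zeta]$ with $a^2+4|b|^2=D$. For $b=i+j\zeta^2$ we have $4|b|^2=3j^2+(2i-j)^2$, so $\#V_D=12\,e_3(D)$.

Let $D>4$, $D\ne12$, and $(a,b)\in V_D$. Then $b\neq0$ by primitivity, so \eqref{eq:quad} is a quadratic equation in $\mu$ of discriminant $D$, with two distinct non-zero roots. Suppose that a root satisfies $\mu^{12}=1$. Dividing \eqref{eq:quad} by $\mu$ gives $a=b\bar\mu-\bar b\mu\in\ii\bR$, so $a=0$ and $b\in\bR\mu$. The primitive vectors of $\bZ[\zeta]$ on this line are $\pm\mu$ or $\pm\sqrt3\,\mu$. This gives $D=4$ or $D=12$, a contradiction.

By Lemma~\ref{lem:RM}, each vector in $V_D$ therefore yields two values of $\mu$ that define points of order $3$ on $W_D$, and each such value comes from exactly two vectors. Hence there are $\#V_D$ such values, and $\#V_D/12=e_3(D)$ points.

For the small cases, note that $2$ is not a norm from $\bZ[\zeta]$. So $V_5$ and $V_8$ consist of the twelve vectors $(\pm1,\zeta^k)$ and $(\pm2,\zeta^k)$, respectively. The vectors in $V_{12}$ are $(0,\sqrt{-3}\,\zeta^k)$. For these, \eqref{eq:quad} gives $\mu^2=-\zeta^{2k}$, so $\mu^6=-1$ and the order is $6$.
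\end{proof}

\section{Points of Order \texorpdfstring{$5$}{5}}

One row of Table~\ref{tab:loci} remains.

\begin{theorem}\label{thm:e5}
Up to isomorphism and scale, there is exactly one Prym form of order $5$. It lies on $W_5$ and on no other $W_D$.
\end{theorem}

\begin{proof}
The order is $5$ if and only if $t_5$ is the only non-zero coefficient. After scaling, this gives the single smooth curve $y^3+y=x^5$. It has an automorphism $\alpha=\alpha_\lambda$ with $\alpha^*\omega_t=e^{\pi\ii/5}\omega_t$. Since $\alpha$ commutes with $\rho$ and preserves the intersection form, it acts on $\cP$ with adjoint $\alpha^{-1}$. Thus $\alpha+\alpha^{-1}$ lies in $S$, with eigenvalue $(1+\sqrt5)/2$ on $\omega_t$.

The eigenvalue on $\omega_t$ is therefore a ring homomorphism $S\to\bR$ whose image contains $\cO_5$. As $S$ has rank at most $2$, this map identifies $S$ with an order of $\bQ(\sqrt5)$ containing the maximal order. Hence $S\cong\cO_5$, and \eqref{eq:S} finishes the proof.
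\end{proof}

\end{document}
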